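\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,a4wide,enumerate}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\FBL}{\operatorname{FBL}}
\newcommand{\Fp}{\operatorname{FBL}^{(p)}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title{Schauder bases in free Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the free Banach lattice $\FBL[E]$ over a separable Banach space $E$ has a Schauder basis if and only if it has the bounded approximation property. In particular, it has a basis whenever $E$ has this property. The basis consists of positive vectors, and its partial sum projections are positive and interpolating. The same holds for the free $p$-convex lattices $\Fp[E]$, and every separable projective Banach lattice has a basis of this kind. Finally, for $1\le p,q<\infty$, we show that $\Fp[\ell_q]$ has a bibasis if and only if $q=1$ or $q<p$.
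\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a real Banach space and $1\le p<\infty$. For a finite family $(x_k^*)$ in $E^*$ put
\[
w_p\bigl((x_k^*)\bigr)=\sup_{\|x\|\le1}\Bigl(\sum_k|x_k^*(x)|^p\Bigr)^{1/p}.
\]
The positively homogeneous functions $f:E^*\to\R$ for which
\[
\|f\|=\sup\Bigl\{\Bigl(\sum_k|f(x_k^*)|^p\Bigr)^{1/p}:\ w_p\bigl((x_k^*)\bigr)\le1\Bigr\}
\]
is finite form a Banach lattice under the pointwise order. The formula $\delta_x(x^*)=x^*(x)$ defines a linear isometry $\delta$ of $E$ into this lattice. The closed sublattice generated by $\delta(E)$ is the free $p$-convex Banach lattice $\Fp[E]$. It is $p$-convex with constant one, and it is separable if $E$ is. Its universal property is the following (\cite{ART}, \cite{JLTTT}): if $X$ is a Banach lattice which is $p$-convex with constant one, then for every operator $A:E\to X$ there is a unique lattice homomorphism $\widehat A:\Fp[E]\to X$ with $\widehat A\delta=A$, and $\|\widehat A\|=\|A\|$. For $p=1$ the convexity is no restriction and we write $\FBL[E]$. The space $\FBL[\ell_1]$ is the free Banach lattice $\FBL(\N)$ on countably many generators.

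\medskip

Free Banach lattices were introduced by de Pagter and Wickstead \cite{dPW}, and over Banach spaces by Avil\'es, Rodr\'iguez and Tradacete \cite{ART}. We refer to \cite{OTTT} for the general theory. Much is known about the basic sequences $(\delta_{x_n})$ and $(|\delta_{x_n}|)$, but these span only a small part of the lattice. Concerning the whole lattice, the closest result is due to Oikhberg \cite{O}. He proved that if $E$ has the bounded approximation property (BAP), then $\Fp[E]$ has the positive version of this property.

By Szarek's example \cite{Sz}, the BAP does not in general produce a Schauder basis. A basis is available for free lattices which are isomorphic to AM-spaces. This covers the limiting case $p=\infty$ and the case $\dim E<\infty$, where the resulting bound on the basis constant grows with the dimension. For $p<\infty$ and infinite dimensional $E$, the basis problem has to our knowledge remained open, even for $\FBL(\N)$ and $\FBL[\ell_2]$.

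\medskip

Our main result, Theorem \ref{main}, solves this problem. For separable $E$, the lattice $\Fp[E]$ has a Schauder basis if and only if it has the BAP, and this is always the case when $E$ has the BAP. The basis resembles the Faber--Schauder system of $C[0,1]$: its vectors are positive, and the $n$-th partial sum is a positive operator which interpolates at $n$ prescribed points. As applications, we obtain bases in all separable projective Banach lattices, and lattice versions of the theorems of Pe\l czy\'nski \cite{P} and Johnson, Rosenthal and Zippin \cite{JRZ} on complemented subspaces of spaces with a basis.

The method of adding interpolation points one at a time is classical for $C(K)$ spaces \cite{Se}, and it was carried out for Lipschitz-free spaces over nets in \cite{HN}. In a free lattice the norm does not behave like a supremum, and we control the intermediate projections by order domination instead.

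In the last section we ask when the expansions can also be made to converge in order. Recall that a basis with partial sum projections $S_n$ is a \emph{bibasis} (\cite{GKP}, \cite{TT}) if, for some $M$,
\[
\Bigl\|\bigvee_{k\le n}|S_kf|\Bigr\|\le M\|f\|\qquad\text{for all $f$ and $n$.}
\]
Here the answer depends on the geometry of $E$. For instance, $\FBL(\N)$ has a bibasis and $\FBL[\ell_2]$ has none.

\medskip

We first record two simple facts. Throughout, $1\le p<\infty$.

\begin{proposition}\label{fin}
Let $F$ be a space of dimension $d<\infty$. Every finite family $(z_k)$ in $F^*$ satisfies
\begin{equation}\label{auer}
\Bigl(\sum_k\|z_k\|^p\Bigr)^{1/p}\le d\,w_p\bigl((z_k)\bigr).
\end{equation}
The lattice $\Fp[F]$ consists of all continuous positively homogeneous functions on $F^*$, and $\sup_{S_{F^*}}|g|\le\|g\|\le d\sup_{S_{F^*}}|g|$.
\end{proposition}

\begin{proof}
If $x_1,\dots,x_d$ is an Auerbach basis of $F$, then $\|z\|\le\sum_j|z(x_j)|$ for $z\in F^*$. This gives \eqref{auer} and the norm estimates. The sublattice generated by $\delta(F)$ interpolates arbitrary values at any two points of the sphere $S_{F^*}$. It is therefore dense in $C(S_{F^*})$ by the lattice version of the Stone--Weierstrass theorem.
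\end{proof}

\begin{proposition}\label{conv}
Let $A_n:E\to\Fp[E]$ be uniformly bounded operators with $A_nx\to\delta_x$ for all $x\in E$. Then $\widehat{A}_nf\to f$ for all $f\in\Fp[E]$.
\end{proposition}

\begin{proof}
The $\widehat A_n$ are uniformly bounded lattice homomorphisms. Hence the set of those $f$ for which $\widehat A_nf\to f$ is a closed sublattice, and it contains $\delta(E)$.
\end{proof}

Let $A:E\to\Fp[E]$ be a nonzero operator of finite rank. Put $F=E/\ker A$ and let $B:F\to\Fp[E]$ be the induced operator, so that $\|B\|=\|A\|$. We identify $F^*$ isometrically with $(\ker A)^\perp\subset E^*$. The restriction $\rho f=f|_{F^*}$ is a contractive lattice homomorphism from $\Fp[E]$ to $\Fp[F]$. Comparing the values on $\delta(E)$, we get
\begin{equation}\label{fact}
\widehat A=\widehat B\rho .
\end{equation}

\section{Approximation properties}

For a functional $t$ and a vector $g$, let $t\otimes g$ denote the operator $f\mapsto t(f)g$.

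\begin{definition}
Let $X$ be a Banach lattice. A \emph{node} of $X$ is a lattice homomorphism $t:X\to\R$ of norm one. A \emph{sampling operator} with a finite set of nodes $N$ is an operator
\[
T=\sum_{t\in N}t\otimes g_t,\qquad g_t\in X_+ .
\]
It is a \emph{nodal projection} if moreover $t(g_t)=1$ and $s(g_t)=0$ for all distinct $s,t\in N$. A separable $X$ has the \emph{$\lambda$-sampling property} if the identity is the pointwise limit of a sequence of sampling operators of norm at most $\lambda$.
\end{definition}

Sampling operators are positive. A nodal projection $P$ satisfies $tP=t$ for $t\in N$, so it is indeed a projection. The evaluation at any point of $S_{E^*}$ is a node of $\Fp[E]$. We shall often use that $0\le P\le Q$ implies $\|P\|\le\|Q\|$, which follows from $|Pf|\le Q|f|$.

The next lemma is a variant of the projectivity of finite dimensional Banach lattices \cite{dPW}. It shows in particular that distinct nodes are linearly independent.

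\begin{lemma}\label{bump}
Let $N$ be a finite set of nodes of $X$, let $G\subset X_+$ be finite and $\vep>0$. There is a nodal projection $U$ with the set of nodes $N$ such that $\|U\|\le1+\vep$ and $Ug\le g$ for all $g\in G$.
\end{lemma}

\begin{proof}
Distinct nodes $s,t$ are not proportional, so there is $f$ with $s(f)=0$ and $t(f)=1$. Taking infima of the moduli of such vectors, we find $h_t\in X_+$ with $t(h_t)=1$ and $s(h_t)=0$ for $s\in N\setminus\{t\}$. The vectors
\[
v_t=\Bigl(h_t-\sum_{s\ne t}h_s\Bigr)^+
\]
take the same values at the nodes of $N$. They are pairwise disjoint, since $v_t\le(h_t-h_s)^+$ for $s\neq t$.

Choose $\eta>0$ with $\eta\|\sum_tv_t\|\le\vep$. Bounded subsets of $\R^N$ are totally bounded. So there is a finite set $G_0\subset B_X\cap X_+$ such that for every $f\in B_X$ some $g\in G_0$ satisfies $|t(|f|)-t(g)|\le\eta$ for all $t\in N$. Put
\[
u_t=v_t\wedge\bigwedge\Bigl\{\frac{g}{t(g)}:\ g\in G\cup G_0,\ t(g)>0\Bigr\},
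\qquad U=\sum_{t\in N}t\otimes u_t ,
\]
where $u_t=v_t$ if the set in braces is empty. As the nodes preserve infima, $U$ is a nodal projection. The $u_t$ are disjoint, and so
\[
Ug=\bigvee_{t\in N}t(g)u_t\le g\qquad\text{for } g\in G\cup G_0 .
\]
Finally, for $f\in B_X$ and the corresponding $g\in G_0$,
\[
|Uf|\le U|f|\le Ug+\eta\sum_tu_t\le g+\eta\sum_tv_t .
\]
Thus $\|U\|\le1+\vep$.
\end{proof}

\begin{proposition}\label{proj}
Let $X$ have the $\lambda$-sampling property and let $\vep>0$. There are nodal projections $P_m$ on $X$, with sets of nodes $N_1\subset N_2\subset\dots$, such that $\|P_m\|\le\lambda+1+\vep$ and $P_mf\to f$ for all $f\in X$.
\end{proposition}

\begin{proof}
Take sampling operators $T_m=\sum_{t\in N_m}t\otimes g_t^m$ of norm at most $\lambda$ which tend pointwise to the identity. Since $g^m_t=0$ is allowed, we may assume that the sets $N_m$ increase. Apply Lemma \ref{bump} to $N_m$ and $G=\{g_t^m:t\in N_m\}$, obtaining $U_m=\sum_{t}t\otimes u^m_t$. Set
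\[
P_m=T_m-U_mT_m+U_m=\sum_{t\in N_m}t\otimes\bigl(g_t^m-U_mg_t^m+u_t^m\bigr).
\]
The vectors in the brackets are positive. For $s\in N_m$ we have $sU_m=s$, so $s$ takes the same value at the bracket as at $u_t^m$. Hence $P_m$ is a nodal projection. The norm estimate follows from $0\le P_m\le T_m+U_m$, and the convergence from
\[
I-P_m=(I-U_m)(I-T_m). \qedhere
\]
\end{proof}

We now construct sampling operators on free lattices, beginning with the finite dimensional case. Here we use partitions of unity, as in \cite{O}, and keep track of the nodes.

\begin{lemma}\label{net}
Let $\dim F=d<\infty$ and $0<\eta<1$. Let $N\subset S_{F^*}$ be a finite set such that every point of $S_{F^*}$ is within $\eta$ of $N$. There is a nodal projection $T_N$ on $\Fp[F]$, whose nodes are the evaluations at the points of $N$, with the following properties.
\begin{enumerate}[\rm(a)]
\item For every $z\in F^*$ there are $z_y\in F^*$, $y\in N$, such that for all $g\in\Fp[F]$ and $x\in F$
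\[
|T_Ng(z)|^p\le\sum_{y\in N}|g(z_y)|^p,\qquad
\Bigl(\sum_{y\in N}|z_y(x)|^p\Bigr)^{1/p}\le|z(x)|+2\eta\|z\|\|x\|.
\]
\item $\|T_N\|\le1+2\eta d$.
\item $\|T_Ng-g\|\le d\sup\{|g(y)-g(y')|:\ y,y'\in S_{F^*},\ \|y-y'\|\le2\eta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The continuous functions
\[
z\mapsto(2\eta-\|z-y\|)^+\dist(z,N\setminus\{y\}),\qquad y\in N,
\]
have a strictly positive sum on $S_{F^*}$. Dividing by this sum we get a partition of unity $(\theta_y)_{y\in N}$ such that $\theta_y(y)=1$ and $\theta_y$ vanishes outside the ball $B(y,2\eta)$. Put
\[
T_Ng(z)=\|z\|\sum_{y\in N}\theta_y\Bigl(\frac z{\|z\|}\Bigr)g(y),\qquad T_Ng(0)=0 .
\]
By Proposition \ref{fin}, this is a nodal projection on $\Fp[F]$ and (c) holds.

For $z\ne0$ let $z_y=\theta_y(z/\|z\|)^{1/p}\|z\|\,y$, and for $z=0$ let $z_y=0$. The first inequality in (a) is Jensen's inequality. The second holds because $\|z\|\,|y(x)|\le|z(x)|+2\eta\|z\|\|x\|$ whenever $\theta_y(z/\|z\|)\neq0$.

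If $w_p((z_k)_k)\le1$, then (a), Minkowski's inequality and \eqref{auer} give $w_p\bigl(((z_k)_y)_{k,y}\bigr)\le1+2\eta d$. Therefore
\[
\Bigl(\sum_k|T_Ng(z_k)|^p\Bigr)^{1/p}\le\Bigl(\sum_{k,y}|g((z_k)_y)|^p\Bigr)^{1/p}\le(1+2\eta d)\|g\|,
\]
which is (b).
\end{proof}

\begin{theorem}\label{samp}
Let $E\neq\{0\}$ be separable. Suppose that $\delta:E\to\Fp[E]$ is the pointwise limit of finite rank operators $A_n$ with $\|A_n\|\le\lambda$. Then $\Fp[E]$ has the $(\lambda+\vep)$-sampling property for every $\vep>0$.
\end{theorem}

\begin{proof}
Let $(f_j)$ be dense in $\Fp[E]$. We may assume that $A_n\ne0$, and write $\widehat A_n=\widehat B_n\rho_n$ as in \eqref{fact}, with $F_n=E/\ker A_n$. By Lemma \ref{net}, for a sufficiently fine finite net $N_n\subset S_{F_n^*}$ the operator $T_n=\widehat B_nT_{N_n}\rho_n$ satisfies
\[
\|T_n\|\le\lambda+\vep,\qquad\|T_nf_j-\widehat A_nf_j\|\le\frac1n\quad(j\le n).
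\]
As $\widehat B_n$ is positive, $T_n$ is a sampling operator. Its nodes are the evaluations at the points of $N_n\subset S_{E^*}$. By Proposition \ref{conv}, $T_n$ tends pointwise to the identity.
\end{proof}

\section{Schauder basis}

\begin{definition}
A Schauder basis $(e_n)$ of a Banach lattice $X$ is \emph{nodal} if every $e_n$ is positive and there are distinct nodes $t_1,t_2,\dots$ such that the $n$-th partial sum projection is a nodal projection with the nodes $t_1,\dots,t_n$.
\end{definition}

The first step of the following proof is the perturbation argument of \cite{JRZ}. It suits our purpose because it preserves positivity.

\begin{theorem}\label{crit}
Let $X$ be an infinite dimensional Banach lattice. Suppose that $P_m$ are nodal projections on $X$, with sets of nodes $N_1\subset N_2\subset\dots$, such that $\|P_m\|\le K$ and $P_mf\to f$ for all $f\in X$. Then for every $\vep>0$ the lattice $X$ has a nodal basis with basis constant at most $2K+2\vep$. If in addition
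\begin{equation}\label{max}
\Bigl\|\bigvee_{m\le n}P_mf\Bigr\|\le L\|f\|\qquad(f\in X_+,\ n\in\N)
\end{equation}
for some $L$, then this basis is a bibasis.
\end{theorem}

\begin{proof}
\emph{Step 1: commuting projections.} Write $P_m=\sum_{t\in N_m}t\otimes\varphi_t^m$. Passing to a subsequence, chosen term by term, we may assume that the sets $N_m$ strictly increase and that
\[
\sum_{t\in N_m}\bigl\|(P_{k+1}-I)P_k\cdots P_{m+1}\varphi_t^m\bigr\|\le2^{-k}\vep\qquad(m\le k),
\]
where the product $P_k\cdots P_{m+1}$ is empty for $m=k$. This is possible because the choice of $P_{k+1}$ involves only finitely many vectors. The limits
\[
\psi_t^m=\lim_{k\to\infty}P_k\cdots P_{m+1}\varphi_t^m
\]
then exist and are positive. Put
\[
R_m=\sum_{t\in N_m}t\otimes\psi_t^m=\lim_{k\to\infty}P_k\cdots P_m,
\qquad h_m=\sum_{t\in N_m}|\psi_t^m-\varphi_t^m| .
\]
We have
\begin{equation}\label{close}
|R_mf-P_mf|\le\|f\|h_m,\qquad\|h_m\|\le2^{1-m}\vep .
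\end{equation}
In particular, $\|R_m\|\le K+\vep$ and $R_mf\to f$.

If $s\in N_m$, then $sP_k=s$ for all $k\ge m$. Hence $s(\psi^m_t)=s(\varphi^m_t)$, and $R_m$ is a nodal projection with the set of nodes $N_m$. By its definition as a limit, $R_m=R_{m+1}P_m$, and so $R_{m+1}R_m=R_m$. Also $R_mR_{m+1}=R_m$, because $R_mf$ depends only on the values $t(f)$, $t\in N_m$, and $R_{m+1}$ preserves these values.

\smallskip
\emph{Step 2: adding one node at a time.} Enumerate the nodes so that $N_m=\{t_1,\dots,t_{d_m}\}$, and put $d_0=0$, $N_0=\emptyset$, $R_0=0$. For $d_m<n\le d_{m+1}$ define
\[
e_n=\psi_{t_n}^{m+1},\qquad e_n^*=t_n(I-R_m).
\]
These are biorthogonal. Indeed, let $d_l<j\le d_{l+1}$. If $l<m$, then $e_j$ is in the range of $R_m$, so $e_n^*(e_j)=0$. If $l\ge m$, then $e_j$ vanishes on $N_m$, so $R_me_j=0$ and $e_n^*(e_j)=t_n(e_j)$. Since $t_n\in N_{l+1}$, this value is $1$ for $j=n$ and $0$ otherwise.

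Let $S_n=\sum_{j\le n}e_j^*\otimes e_j$. As $t(I-R_m)=0$ for $t\in N_m$,
\[
R_{m+1}-R_m=R_{m+1}(I-R_m)=\sum_{d_m<j\le d_{m+1}}e_j^*\otimes e_j .
\]
Thus $S_{d_m}=R_m$, and the linear span of $(e_n)$ is dense. For $d_m<n\le d_{m+1}$, we expand $R_m=R_{m+1}R_m$ and obtain
\begin{equation}\label{sn}
S_nf=\sum_{j\le n}t_j(f)\,\psi_{t_j}^{m+1}+\sum_{n<j\le d_{m+1}}t_j(R_mf)\,\psi_{t_j}^{m+1}.
\end{equation}
Each functional $t_jR_m$ is a nonnegative combination of $t_1,\dots,t_{d_m}$. So $S_n$ is a sampling operator with the nodes $t_1,\dots,t_n$. Moreover $t_jS_n=t_j$ for $j\le n$, and the nodes are linearly independent. Hence $S_n$ is a nodal projection.

The first sum in \eqref{sn} is dominated by $R_{m+1}$, and the second by $R_{m+1}R_m=R_m$. That is,
\begin{equation}\label{dom}
0\le S_n\le R_{m+1}+R_m .
\end{equation}
Consequently $\|S_n\|\le2K+2\vep$, and $(e_n)$ is a nodal basis.

\smallskip
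\emph{Step 3: the maximal inequality.} By \eqref{dom} and \eqref{close},
\[
\bigvee_{n\le d_k}|S_nf|\le2\bigvee_{m\le k}P_m|f|+2\|f\|\sum_{m\le k}h_m .
\]
Under \eqref{max}, the norm of the right hand side is at most $(2L+4\vep)\|f\|$.
\end{proof}

Together with Proposition \ref{proj}, this yields the following.

\begin{corollary}\label{abs}
A separable infinite dimensional Banach lattice with the $\lambda$-sampling property has, for every $\vep>0$, a nodal basis with basis constant at most $2\lambda+2+\vep$.
\end{corollary}

\begin{theorem}\label{main}
Let $E$ be a separable Banach space with $\dim E\ge2$, and let $1\le p<\infty$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\Fp[E]$ has the BAP.
\item $\delta:E\to\Fp[E]$ is the pointwise limit of a bounded sequence of finite rank operators.
\item $\Fp[E]$ has a nodal basis.
\item $\Fp[E]$ has a Schauder basis.
\end{enumerate}
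If $E$ or $\Fp[E]$ has the $\lambda$-BAP, then these conditions hold, and the basis constant in {\rm(iii)} can be made at most $2\lambda+2+\vep$ for any $\vep>0$.
\end{theorem}

\begin{proof}
The implications (iii)$\Rightarrow$(iv)$\Rightarrow$(i) are trivial. Suppose that finite rank operators $V_n$ of norm at most $\lambda$ tend pointwise to the identity of $\Fp[E]$, respectively of $E$. Then (ii) holds with $A_n=V_n\delta$, respectively $A_n=\delta V_n$, and $\|A_n\|\le\lambda$.

Assume (ii). Since $\dim E\ge2$, the lattice $\Fp[E]$ has infinitely many nodes, so it is infinite dimensional. Theorem \ref{samp} and Corollary \ref{abs} now give (iii), together with the estimate of the basis constant.
\end{proof}

\begin{corollary}
The lattice $\FBL(\N)$ has a nodal basis. So does $\Fp[E]$ when $E$ is $c_0$, $\ell_q$ or $L_q[0,1]$ with $1\le q<\infty$, or $C(K)$ with $K$ an infinite metrizable compact. In all these cases the basis constant can be made at most $4+\vep$.
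\end{corollary}

\begin{proof}
These spaces $E$ have the metric approximation property.
\end{proof}

\begin{corollary}\label{latt}
For a separable infinite dimensional $p$-convex Banach lattice $X$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $X$ has the BAP.
\item $\Fp[X]$ has a Schauder basis.
\item $X$ is isomorphic to a complemented subspace of a $p$-convex Banach lattice with a Schauder basis.
\end{enumerate}
Moreover, a single lattice with a nodal basis serves in {\rm(iii)} for all such $X$.
\end{corollary}

\begin{proof}
We may renorm $X$ so that its $p$-convexity constant is one (\cite{LT}, Vol.~II, 1.d.8). The identity of $X$ extends to $\beta:\Fp[X]\to X$, and $\delta\beta$ is a projection onto $\delta(X)$. Hence (ii) implies (iii). Clearly (iii) implies (i), and (i) implies (ii) by Theorem \ref{main}.

There is a Banach space $Z$ with a basis which contains a complemented copy of every separable space with the BAP (\cite{P}, \cite{JRZ}, and \cite{LT}, Vol.~I, 2.d.10). If the identity of $X$ factors through $Z$, then the identity of $\Fp[X]$ factors through $\Fp[Z]$, by the universal property. So $\Fp[Z]$ is the required lattice.
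\end{proof}

\begin{remark*}
For every $p<\infty$, Szankowski's construction gives a separable $p$-convex Banach lattice $X$ without the approximation property (\cite{Sza}; \cite{LT}, Vol.~II, 1.g.2). By Corollary \ref{latt}, $\Fp[X]$ has no basis. Thus the conditions in Theorem \ref{main} are not automatic.
\end{remark*}

Call $X$ a \emph{lattice retract} of $Y$ if there are lattice homomorphisms $j:X\to Y$ and $r:Y\to X$ with $rj=I$. Separable projective Banach lattices are lattice retracts of $\FBL(\N)$ \cite{dPW}. The same is true of the separable semiprojective lattices of Kania and Niwi\'nski (\cite{KN}, Proposition 3.5).

\begin{corollary}
Every infinite dimensional lattice retract of $\FBL(\N)$ has a nodal basis. In particular, every separable projective or semiprojective Banach lattice has a Schauder basis.
\end{corollary}

\begin{proof}
Let $T=\sum_tt\otimes g_t$ be a sampling operator on $\FBL(\N)$. Then $rTj=\sum_t(tj)\otimes rg_t$, and each $tj$ is either zero or a positive multiple of a node of $X$. So $rTj$ is a sampling operator. By Theorem \ref{samp}, $X$ has the $\lambda$-sampling property for some $\lambda$, and Corollary \ref{abs} applies.
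\end{proof}

\section{Bibasis}

Let $E$ have a finite dimensional decomposition (FDD) with partial sum projections $\pi_m$, where $\pi_0=0$. The decomposition has a \emph{lower $r$-estimate}, $1\le r<\infty$, if for some $C$
\[
\sum_{j=1}^l\|(\pi_{m_j}-\pi_{m_{j-1}})x\|^r\le C^r\|x\|^r\qquad(x\in E,\ 0\le m_0<\dots<m_l).
\]
The following lemma is a form of the maximal inequality of Bennett \cite{B} and of Christ and Kiselev \cite{CK}, and the proof follows \cite{CK}.

\begin{lemma}\label{ck}
Suppose that the FDD has a lower $r$-estimate, where $r=1$ or $r<p$. Then there is $M$ such that
\begin{equation}\label{tri}
w_p\bigl((\pi_{m(k)}^*x_k^*)_k\bigr)\le M\,w_p\bigl((x_k^*)_k\bigr)
\end{equation}
for every finite family $(x_k^*)$ in $E^*$ and all choices of indices $m(k)$.
\end{lemma}

\begin{proof}
Let $w_p((x_k^*))\le1$. If $r=1$, we use
\[
|x_k^*(\pi_{m(k)}x)|\le\sum_m|x_k^*((\pi_m-\pi_{m-1})x)|
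\]
and Minkowski's inequality to obtain \eqref{tri} with $M=C$.

Let $r<p$ and fix $x$ with $C\|x\|<1$. Denote by $v(m)$ the supremum of the sums in the lower $r$-estimate over all $0\le m_0<\dots<m_l\le m$. Then $0=v(0)\le v(1)\le\dots<1$, and
\[
\|(\pi_b-\pi_a)x\|^r\le v(b)-v(a)\qquad(a\le b).
\]
For $i\ge0$ let $a_i(m)$ be the least $a$ with $\lfloor2^iv(a)\rfloor=\lfloor2^iv(m)\rfloor$. We have $0=a_0(m)\le a_1(m)\le\dots\le m$ and $v(m)-v(a_i(m))<2^{-i}$. Therefore
\[
\pi_mx=\sum_{i\ge1}y_i(m),\qquad y_i(m)=(\pi_{a_i(m)}-\pi_{a_{i-1}(m)})x,\qquad\|y_i(m)\|\le2^{(1-i)/r}.
\]
The vector $y_i(m)$ depends only on the integer $\lfloor2^iv(m)\rfloor$. So it belongs to a set $Y_i$ of at most $2^i$ such vectors, independent of $m$. Thus
\[
\Bigl(\sum_k|x_k^*(\pi_{m(k)}x)|^p\Bigr)^{1/p}
\le\sum_{i\ge1}\Bigl(\sum_{y\in Y_i}\sum_k|x_k^*(y)|^p\Bigr)^{1/p}
\le\sum_{i\ge1}2^{i/p+(1-i)/r}.
\]
The last series converges because $r<p$.
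\end{proof}

\begin{theorem}\label{yes}
Let $E$ be an infinite dimensional space with an FDD satisfying \eqref{tri}. Then $\Fp[E]$ has a nodal basis which is a bibasis.
\end{theorem}

\begin{proof}
Note that \eqref{tri} gives $\|\pi_m\|\le M$. Apply \eqref{fact} to $A_m=\delta\pi_m$. Here $F_m=E/\ker\pi_m$, the spaces $F_m^*=\pi_m^*E^*$ increase, and $\widehat B_mg=g\circ\pi_m^*$, as one checks on the generators. Choose finite $\eta_m$-nets $N_m\subset S_{F_m^*}$ with $N_m\subset N_{m+1}$, and put
\[
P_m=\widehat B_mT_{N_m}\rho_m,\qquad\text{that is,}\qquad P_mf(x^*)=(T_{N_m}\rho_mf)(\pi_m^*x^*).
\]
Since $\pi_m^*y=y$ for $y\in N_m$, each $P_m$ is a nodal projection. As in the proof of Theorem \ref{samp}, the $P_m$ are uniformly bounded and tend pointwise to the identity if the $\eta_m$ are small enough. We also require that $\sum_m2\eta_m\dim F_m\le1$. By Theorem \ref{crit}, it remains to verify \eqref{max}.

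Let $f\ge0$, $n\in\N$ and $w_p((x_k^*))\le1$. For each $k$ choose $m(k)\le n$ which maximizes $P_mf(x_k^*)$, and put $z_k=\pi_{m(k)}^*x_k^*$. Let $z_{k,y}$, $y\in N_{m(k)}$, be the functionals which Lemma \ref{net}(a) associates with $z_k\in F_{m(k)}^*$. For $x\in B_E$, this lemma, \eqref{tri} and \eqref{auer} give
\begin{align*}
\Bigl(\sum_{k,y}|z_{k,y}(x)|^p\Bigr)^{1/p}
&\le\Bigl(\sum_k|z_k(x)|^p\Bigr)^{1/p}+\sum_m2\eta_m\Bigl(\sum_{k:\,m(k)=m}\|\pi_m^*x_k^*\|^p\Bigr)^{1/p}\\
&\le M+M\sum_m2\eta_m\dim F_m\le2M .
\end{align*}
Using Lemma \ref{net}(a) once more, we conclude that
\[
\Bigl(\sum_k\max_{m\le n}|P_mf(x_k^*)|^p\Bigr)^{1/p}\le\Bigl(\sum_{k,y}|f(z_{k,y})|^p\Bigr)^{1/p}\le2M\|f\| .
\]
This is \eqref{max} with $L=2M$.
\end{proof}

For the negative direction we use the Hilbert matrix, as Kwapie\'n and Pe\l czy\'nski did for the main triangle projection \cite{KP}. Triangular truncation was used in \cite{OTTT} to show that particular sequences $(\delta_{x_n})$ are not bibasic. Here it excludes every basis of the lattice.

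\begin{theorem}\label{no}
Suppose that $E$ contains a complemented copy of $c_0$, or of $\ell_q$ with $1<q<\infty$ and $p\le q$. Then $\Fp[E]$ has no bibasis.
\end{theorem}

\begin{proof}
We treat $c_0$ as the case $q=\infty$. Let $J:\ell_q\to E$ and $Q:E\to\ell_q$ satisfy $QJ=I$. Denote by $u_i$ and $u_i^*$ the unit vectors and the coordinate functionals of $\ell_q$. The sequence $x_i=Ju_i$ is weakly null. Suppose that $S_n$ are the partial sum projections of a bibasis with constant $M$, and fix $N\ge2$.

Each $S_n\delta$ has finite rank, so $\|S_n\delta_{x_i}\|\to0$ as $i\to\infty$. Also $S_n\delta_{x_i}\to\delta_{x_i}$ as $n\to\infty$. Hence we can choose successively $i_1,n_1,i_2,n_2,\dots,i_N,n_N$, with $i_1<\dots<i_N$, so that
\[
\|S_{n_k}\delta_{x_{i_j}}-\delta_{x_{i_j}}\|\le N^{-2}\quad(j\le k),\qquad
\|S_{n_k}\delta_{x_{i_j}}\|\le N^{-2}\quad(j>k).
\]
Put $y_k=\sum_{j\le k}x_{i_j}$. Then $\|S_{n_k}\delta_{y_N}-\delta_{y_k}\|\le1/N$ for every $k\le N$. Consequently
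\begin{equation}\label{upper}
\Bigl\|\bigvee_{k\le N}|\delta_{y_k}|\Bigr\|\le M\|y_N\|+1\le M\|J\|N^{1/q}+1 .
\end{equation}

Fix $s\in(1,\infty)$ with $p\le s\le q$. By the theorem of M.~Riesz, the matrix with entries $(k-j)^{-1}$ for $k\ne j$ and with zero diagonal is bounded on $\ell_s$, say by $C_s$. By H\"older's inequality, its $N\times N$ corner has norm at most $C_sN^{1/p-1/q}$ as an operator from $\ell_q^N$ to $\ell_p^N$. So the functionals
\[
x_k^*=\sum_{j\le N,\ j\ne k}\frac{Q^*u_{i_j}^*}{k-j},\qquad k\le N,
\]
satisfy $w_p((x_k^*))\le C_s\|Q\|N^{1/p-1/q}$. On the other hand,
\[
x_k^*(y_k)=\sum_{j<k}\frac1{k-j}\ge\log k .
\]
Testing \eqref{upper} on this family, we get
\[
\Bigl(\frac N2\Bigr)^{1/p}\log\frac N2\le\Bigl(\sum_{k\le N}(\log k)^p\Bigr)^{1/p}\le C_s\|Q\|\bigl(M\|J\|+1\bigr)N^{1/p}.
\]
This is false for large $N$.
\end{proof}

\begin{corollary}
Let $1\le p<\infty$ and $1<q<\infty$.
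\begin{enumerate}[\rm(a)]
\item $\Fp[\ell_1]$ has a bibasis. In particular, $\FBL(\N)$ has one.
\item $\Fp[\ell_q]$ has a bibasis if and only if $p>q$.
\item $\Fp[L_q[0,1]]$ has a bibasis if and only if $p>\max\{2,q\}$.
\item Neither $\Fp[c_0]$ nor $\Fp[C(K)]$, for an infinite metrizable compact $K$, has a bibasis.
\end{enumerate}
\end{corollary}

\begin{proof}
The unit vector basis of $\ell_r$, $1\le r<\infty$, has a lower $r$-estimate. The Haar basis of $L_q[0,1]$ has a lower $\max\{2,q\}$-estimate, since it is unconditional and the space has cotype $\max\{2,q\}$. The positive statements therefore follow from Lemma \ref{ck} and Theorem \ref{yes}. The space $L_q[0,1]$ contains complemented copies of $\ell_2$ and $\ell_q$, and $C(K)$ contains a complemented copy of $c_0$ \cite{LT}. The negative statements follow from Theorem \ref{no}.
\end{proof}

\end{document}
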